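# The approximation threshold of the privacy funnel is 0.8272… bits

Claude

*Autonomous unpublished manuscript*

## Abstract

The privacy funnel asks for the least information that must leak about a secret when a prescribed amount of information about correlated data is released. We determine exactly how well it can be approximated in polynomial time. Let $K$ be Poisson with mean one, and let $\kappa=\mathbb E[K\log K]=0.8272\ldots$ bits. For every finite joint distribution, we construct in polynomial time a mechanism that meets the utility constraint and leaks at most $\kappa+\varepsilon$ more than the optimum. Achieving $\kappa-\varepsilon$ is NP-hard. The two bounds continue to match when utility is relaxed by any fixed amount.

We also give an explicit formula that is within one bit of the privacy funnel for every distribution. The algorithm handles any single task that is a function of the data, whereas for two tasks every constant approximation is NP-hard. Finally, we prove a conjecture of Liu and Wang on parallel privatization.

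## 1. Introduction

Let $(S,X)$ be a pair of finite random variables, where $S$ is the secret and $X$ is the data. Let $T=g(X)$ be a task. A *mechanism* is a channel from $X$ to a discrete output $Y$, so that $S-X-Y$ is a Markov chain. For $h\ge0$, define

$$L(h)=\min\{I(S;Y): H(T|Y)\le h\}.$$

By the support lemma [20], a mechanism with finitely many outputs attains the minimum. The case $T=X$ is the **privacy funnel** [1], with utility requirement $I(X;Y)\ge H(X)-h$. The case $X=(S,T)$ is the model in which the mechanism also sees the secret.

Logarithms are natural from now on, so one bit is $\ln2$. Algorithms receive $P_{SX}$ as a table of rational numbers.

### 1.1 Previous results

Liu and Wang [2] solve the funnel when $S$ is a function of $X$, and extend the solution to several tasks on independent components. They note that the general problem has neither a closed-form solution nor an efficient algorithm with an optimality guarantee. The greedy and splitting methods of [1, 4, 5] have no global guarantee.

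For $T=X$ and $h\le H(X)$, the standard general bounds [3] are

$$(I(S;X)-h)^+\le L(h)\le (1-h/H(X))\,I(S;X).$$

They can differ by order $\ln|\mathcal X|$. When the mechanism sees $S$, the strong functional representation lemma gives further bounds, with a loss term logarithmic in $I(S;T)$ [6, 7].

Hardness was established only recently. Coban, Shkel and Telatar [9] show that deciding whether $L(I(S;X))=0$ is NP-complete. Bruno and Vaccaro [8] show that the funnel is NP-hard to approximate within an additive error of order $|\mathcal X|^{-2}$. They ask whether hardness holds for a constant error.

### 1.2 New results

Write $\varphi(z)=z\ln z$. For $K_m\sim\mathrm{Poi}(m)$, put

$$\kappa(m)=\mathbb E\,\varphi(K_m/m).$$

Then $0<\kappa(m)\le1/m$, and

$$\kappa:=\kappa(1)=\frac1e\sum_{j\ge1}\frac{\ln(j+1)}{j!}=0.5734\ldots\text{ nats}=0.8272\ldots\text{ bits}.$$

**Theorem 1 (algorithm).** Given $P_{SX}$, $g$, and rationals $h\ge0$, $m\ge1$, $\varepsilon>0$, a deterministic algorithm outputs a number $\hat L$ and the parameters of an efficiently samplable mechanism $Y$ such that

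$$H(T|Y)\le h+\ln m,\qquad I(S;Y)\le\hat L\le L(h)+\kappa(m)+\varepsilon .$$

Its running time is polynomial in the input length, $m$ and $1/\varepsilon$. An explicit stochastic matrix with the same guarantees can be found in expected polynomial time.

**Theorem 2 (matching hardness).** Fix $m\ge1$ and $0<\varepsilon<\kappa(m)$. Given $P_{SX}$ and $h$, it is NP-hard to distinguish

$$L(h)=0\qquad\text{from}\qquad L(h+\ln m)\ge\kappa(m)-\varepsilon,$$

even when $T=X$ and $X$ is uniform.

Taking $m=1$, we can locate the privacy funnel in an interval of length $\kappa+\varepsilon$ in polynomial time. Length $\kappa-\varepsilon$ is impossible unless P = NP. This answers the question of [8] for the privacy funnel, with the optimal constant.

More generally, $\kappa(m)$ is the exact threshold for excess leakage when a utility loss of $\ln m$ is allowed. Taking $m$ large shows that the perfect-privacy utility $\max\{I(X;Y):I(S;Y)=0\}$ is NP-hard to approximate within any additive constant.

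**Theorem 3 (a formula within one bit).** Let $T=X$ and $\imath=\ln\frac{P(S|X)}{P(S)}$. Define

$$\Lambda(h)=\min\Big\{\mathbb E\ln\big(1+e^{\imath-r(X)}\big):\ r:\mathcal X\to\mathbb R,\ \mathbb E\,r(X)\le h\Big\}.$$

For every $P_{SX}$ and every $h\ge0$,

$$\Lambda(h)-\ln2\le L(h)\le\Lambda(h).$$

The minimizer is given by a water-filling rule. Each $r(x)$ solves the scalar equation $\mathbb E[(1+e^{r(x)-\imath})^{-1}\mid X=x]=c$, and the common level $c\in(0,1)$ is fixed by $\mathbb E\,r(X)=h$.

**Corollary 4 (blocks).** Let $L_n$ be the privacy funnel of $n$ independent copies of $(S,X)$. Let $V=\mathbb E\,\mathrm{Var}(\imath\mid X)$, and let $\xi$ be standard normal. Then

$$L_n(h)=\mathbb E\big(nI(S;X)-h+\sqrt{nV}\,\xi\big)^++O(1),$$

where the bound on the error depends only on $P_{SX}$.

The first-order term was observed in [10].

**Theorem 5 (two tasks).** Fix $C>0$. Given $X$, functions $S,T_1,T_2$ of $X$, and numbers $h_1,h_2$, it is NP-hard to distinguish the following cases.

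- Some mechanism has $I(S;Y)=0$ and $H(T_i|Y)\le h_i$ for both $i$.
- No mechanism has $I(S;Y)\le C$ and $H(T_i|Y)\le h_i+C$ for both $i$.

So efficient multi-task guarantees require structural assumptions, such as those of [2]. Under the assumptions of [2], Section 7 proves its conjecture that parallel mechanisms also minimize the released rate.

### 1.3 Method and credit

The mechanism hides the true value in a Poisson list of weighted decoys. We show that such a list imitates any mechanism at a cost of at most $\kappa$, and that good weights can be found by convex programming.

The comparison in Lemma 8 is a form of Poisson decoupling, in the spirit of de la Peña's inequality as sharpened by Makarychev and Sviridenko [11]. The use of Poisson processes in one-shot information theory follows [6]. The upper bound in Theorem 3 uses the Jensen step familiar from channel resolvability [12].

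The reduction builds on Feige's partition systems [13], their use for concave coverage [14], and the colour symmetry used in [15]. The additional difficulty here is that posteriors carry arbitrary weights, and only their average entropy is constrained.

## 2. Two tools

**Lemma 6.** Suppose $H(T|Y)\le\bar H$, and let $h'\ge0$. Revealing $T$ in addition to $Y$, independently with probability $\theta=(1-h'/\bar H)^+$, gives a mechanism $Y'$ with

$$H(T|Y')\le h',\qquad I(S;Y')\le I(S;Y)+(\bar H-h')^+.$$

(Take $\theta=0$ if $\bar H=0$.) In particular, $L$ is 1-Lipschitz.

*Proof.* We have $H(T|Y')=(1-\theta)H(T|Y)$ and $I(S;Y')-I(S;Y)=\theta I(S;T|Y)\le\theta\bar H$. ∎

The second tool is the identity

$$\varphi(z)=\int_0^\infty\big[e^{-\tau z}-1+z(1-e^{-\tau})\big]\frac{d\tau}{\tau^2},\qquad z\ge0.$$

It holds because both sides are continuous, vanish at $0$ and $1$, and have second derivative $1/z$. The bracket has the sign of $\varphi(z)$ for every $\tau$. So Fubini's theorem gives, for $Z\ge0$ with finite variance,

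$$\mathbb E\varphi(Z)=\int_0^\infty\big[\mathbb Ee^{-\tau Z}-1+(1-e^{-\tau})\,\mathbb EZ\big]\frac{d\tau}{\tau^2}.\tag{1}$$

## 3. The decoy mechanism

A *weight* is a positive random variable $A$ with finitely many values, generated from $X$ by a channel. Put $B=(T,A)$. For each value $b=(t,a)$ of positive probability, write $a_b=a$ and set

$$\nu_b=mP(b)/a_b .$$

Draw counts $N_b\sim\mathrm{Poi}(\nu_b)$, independently of each other and of $(S,X,A)$. The **decoy mechanism** releases

$$Y=N+e_B,$$

where $e_b$ is the $b$-th unit vector. In words, it releases the unordered list consisting of $B$ and the decoys.

For a count vector $y$, define

$$M(y)=\sum_b\frac{y_ba_b}{m},\qquad Z_s(y)=\sum_b\frac{y_bP(b|s)}{\nu_b}.$$

Both $M(N)$ and $Z_s(N)$ have mean one. Put

$$F_m(A)=\sum_sP(s)\,\mathbb E\varphi(Z_s(N)),\qquad \omega=\mathbb E\varphi(M(N)).$$

Jensen's inequality gives $\omega\ge0$.

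**Lemma 7.** The decoy mechanism satisfies

$$I(S;Y)=F_m(A)-\omega,\qquad H(T|Y)\le\mathbb E\ln(1/A)+\ln m+\omega.$$

Consequently,

$$L(h+\ln m)\le\Psi(A):=F_m(A)+\big(\mathbb E\ln(1/A)-h\big)^+.\tag{2}$$

*Proof.* Let $Q$ be the law of $N$. The Poisson formula gives $P(y|b)=Q(y-e_b)=Q(y)\,y_b/\nu_b$. Hence

$$P(y|s)=Q(y)Z_s(y),\qquad P(y)=Q(y)M(y),\qquad P(b|y)=\frac{y_ba_b}{mM(y)}.\tag{3}$$

It follows that $\mathbb E\ln Z_S(Y)=F_m(A)$ and $\mathbb E\ln M(Y)=\omega$. Their difference is $I(S;Y)$.

Since $Y_B\ge1$, we also have $H(T|Y)\le H(B|Y)\le\mathbb E\ln(mM(Y)/A)$, which is the entropy bound.

Finally, Lemma 6 with $h'=h+\ln m$ gives leakage at most

$$F_m(A)-\omega+(\mathbb E\ln(1/A)-h+\omega)^+\le\Psi(A).\qquad∎$$

The cancellation of $\omega$ in (2) is what leaves a convex problem. To see the convexity, let

$$G_\tau(\nu,p)=\nu(1-e^{-\tau p/\nu}),\qquad G_\tau(0,p)=0.$$

This is the perspective of a concave function, so it is jointly concave and homogeneous of degree one. It is therefore superadditive and, being nonnegative, nondecreasing in each variable. For fixed $\nu$ it is concave in $p$ and vanishes at $p=0$, so it is subadditive in $p$.

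We have $\mathbb Ee^{-\tau Z_s(N)}=e^{-\psi_s(\tau)}$, where $\psi_s(\tau)=\sum_bG_\tau(\nu_b,P(b|s))$. By (1),

$$F_m(A)=\sum_sP(s)\int_0^\infty\big(e^{-\psi_s(\tau)}-e^{-\tau}\big)\frac{d\tau}{\tau^2}.\tag{4}$$

Fix the set of allowed values of $A$. Then $\nu_b$ and $P(b|s)$ are linear in $P_{A|X}$, so $\psi_s(\tau)$ is concave in $P_{A|X}$. Hence **$F_m$ and $\Psi$ are convex in $P_{A|X}$.**

**Lemma 8 (decoys imitate every mechanism).** Let $Y$ be any mechanism with finitely many outputs. Let $A=a(Y,T)$, where $0<a(y,t)\le P(t|y)$ whenever $P(y,t)>0$. Then

$$F_m(A)\le I(S;Y)+\kappa(m).$$

*Proof.* Fix $s$. For $b=(t,a)$, let $\mathcal Y_b$ be the set of $y$ with $P(y,t)>0$ and $a(y,t)=a$. Then

$$\nu_b=\sum_{y\in\mathcal Y_b}\frac{mP(y,t)}{a}\ge\sum_{y\in\mathcal Y_b}mP(y),\qquad P(b|s)=\sum_{y\in\mathcal Y_b}P(y,t|s).$$

Apply monotonicity and superadditivity of $G_\tau$, and then subadditivity in its second argument:

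$$\psi_s(\tau)\ge\sum_{y,t}G_\tau\big(mP(y),P(y,t|s)\big)\ge\sum_yG_\tau\big(mP(y),P(y|s)\big)=\mathbb E\big[m(1-e^{-\tau C_s/m})\big].$$

Here $C_s=P(Y|s)/P(Y)$ with $Y\sim P_Y$, so $\mathbb EC_s=1$. Take $K_m$ independent of $C_s$. Jensen's inequality gives

$$e^{-\psi_s(\tau)}\le\mathbb E\exp\big(-m(1-e^{-\tau C_s/m})\big)=\mathbb Ee^{-\tau C_sK_m/m}.$$

By (1) and the identity $\varphi(zz')=z\varphi(z')+z'\varphi(z)$,

$$\mathbb E\varphi(Z_s(N))\le\mathbb E\varphi(C_sK_m/m)=\mathbb E\varphi(C_s)+\kappa(m).$$

Averaging over $s$ finishes the proof, because $\sum_sP(s)\mathbb E\varphi(C_s)=I(S;Y)$. ∎

## 4. The algorithm: proof of Theorem 1

Let $\eta\le1/2$ be an accuracy parameter. All errors below are $O(\eta\ln(|\mathcal X||\mathcal S|/\eta))$, so an inverse-polynomial $\eta$ makes their sum at most $\varepsilon$. We write $H_2$ for the binary entropy function.

**A small grid of weights suffices.** Let $\Gamma=\{(1+\eta)^{-j}:0\le j\le J\}$, where $J$ is the least integer for which $a_0:=(1+\eta)^{-J}\le\eta/|\mathcal X|$. Both $|\Gamma|$ and $1/a_0$ are polynomially bounded.

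Let $Y$ attain $L(h)$. The event $P(T|Y)<a_0$ has probability at most $\eta$. Let $W$ equal $T$ on this event and a blank symbol otherwise, and put $Y'=(Y,W)$. Then $P(T|Y')\ge a_0$ almost surely, $H(T|Y')\le h$, and

$$I(S;Y')\le L(h)+H(W)\le L(h)+H_2(\eta)+\eta\ln|\mathcal X|.$$

Let $A$ be $P(T|Y')$ rounded down to $\Gamma$. Then $\mathbb E\ln(1/A)\le h+\eta$. By Lemma 8, the minimum of $\Psi$ over $\Gamma$-valued weights is at most

$$L(h)+\kappa(m)+H_2(\eta)+\eta\ln|\mathcal X|+\eta.$$

**Minimizing $\Psi$.** The variable $P_{A|X}$ ranges over a product of $|\mathcal X|$ simplices. The integrand in (4), including the factor $\tau^{-2}$, lies between $0$ and $\tau^{-2}$. By Taylor's theorem it is also at most $\frac12\mathrm{Var}\,Z_s(N)$. Since $a_b\le1\le m$,

$$\sum_sP(s)\,\mathrm{Var}\,Z_s(N)=\sum_{s,b}P(b|s)P(s|b)\frac{a_b}{m}\le|\mathcal S|.$$

Restricting the integral to $[\eta/|\mathcal S|,\,1/\eta]$ therefore changes $F_m$ by at most $2\eta$.

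Since $0\le\psi_s'\le1$, a Riemann sum with polynomially many nodes approximates the remaining integral within $\eta$, uniformly in $P_{A|X}$. The resulting objective is explicit and convex. It has a polynomial Lipschitz constant, because $0\le\partial_\nu G_\tau\le1$, $0\le\partial_pG_\tau\le\tau$, and the coefficients of the linear forms $\nu_b$ and $P(b|s)$ are at most $m/a_0$. At $(\nu,p)=(0,0)$ we use the supergradient $(0,\tau)$.

Projected subgradient descent thus finds an $O(\eta)$-minimizer $A$ of $\Psi$ in polynomial time. Inverse-polynomial numerical accuracy suffices throughout.

The same quadrature computes $\omega$, which is (4) for a constant secret. We output the decoy mechanism for $A$, followed by Lemma 6 applied with an upper estimate of the entropy bound in Lemma 7. Its leakage is at most a computable number $\hat L=\Psi(A)+O(\eta)$. The expected number of decoys is at most $m/a_0$, so the mechanism can be sampled efficiently.

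**An explicit matrix.** Sample outputs $y_1,\dots,y_n$ of this mechanism, and compute the posteriors $q_j=P_{X|Y=y_j}$ using (3). Take $n$ polynomially large. By Hoeffding's inequality, with probability at least $1/2$ the averages of $q_j$, of $H(T|Y=y_j)$ and of $H(S|Y=y_j)$ are all within $\eta$ of their means. For $q_j$ this is in $\ell_1$ distance.

Consider the joint law $q_j(x)/n$ of $(x,j)$. For each $x$ whose marginal exceeds $P(x)$, scale its entries down to total $P(x)$. Assign the remaining deficits to one new output symbol. The new law has $X$-marginal exactly $P_X$, so it defines a mechanism, and it has moved by at most $\eta$ in total variation.

Such a change alters the conditional entropy of a $d$-valued variable by at most $\eta\ln d+H_2(\eta)$ [19]. Lemma 6 then restores the utility constraint. The leakage and utility of a matrix can be evaluated directly, so we check the result and repeat on failure. ∎

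**Remark (many secrets).** The weight built from $Y$ above does not depend on $S$. Suppose some mechanism has $H(T|Y)\le h$ and $I(S_i;Y)\le\ell_i$ for each of several secrets $S_i$. Replace $F_m$ by the convex function $\max_i(F_m^{(i)}-\ell_i)$. The same proof then gives one mechanism with $H(T|Y)\le h+\ln m$ and $I(S_i;Y)\le\ell_i+\kappa(m)+\varepsilon$ for all $i$.

## 5. The formula

**Proof of Theorem 3.** For the upper bound, take a feasible $r$ and use the decoy mechanism with $m=1$ and $A=e^{-r(X)}$. Then $Z_S(Y)=Z_S(N)+e^{\imath-r(X)}$. The vector $N$ is independent of $(S,X)$, and $\mathbb EZ_s(N)=1$. By (2) and Jensen's inequality,

$$L(h)\le F_1(A)=\mathbb E\ln Z_S(Y)\le\mathbb E\ln\big(1+e^{\imath-r(X)}\big).$$

For the lower bound, let $Y$ attain $L(h)$, and put $r(x)=\mathbb E[-\ln P(X|Y)\mid X=x]$. Then $\mathbb E\,r(X)=H(X|Y)\le h$. The function $z\mapsto\ln(1+e^z)$ is convex, and $S$ and $Y$ are independent given $X$. Also $P(x|y)P(s|x)\le P(s|y)$. Therefore

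$$\begin{aligned}
\Lambda(h)&\le\mathbb E\ln\Big(1+\frac{P(X|Y)P(S|X)}{P(S)}\Big)\le\mathbb E\ln\Big(1+\frac{P(S|Y)}{P(S)}\Big)\\
&=I(S;Y)+\mathbb E\ln\Big(1+\frac{P(S)}{P(S|Y)}\Big)\le L(h)+\ln2 .
\end{aligned}$$

The last step uses Jensen's inequality and $\mathbb E[P(S)/P(S|Y)]\le1$.

The water-filling equations are the optimality conditions of the convex program defining $\Lambda$. They have a solution because each $r(x)$ decreases continuously from $+\infty$ to $-\infty$ as $c$ goes from $0$ to $1$. ∎

**Proof of Corollary 4.** Let $\imath_n$ be the information density of the block. Since $0\le\ln(1+e^z)-z^+\le\ln2$, Theorem 3 gives

$$L_n(h)=\inf_{\mathbb Er\le h}\mathbb E(\imath_n-r(X^n))^++O(1).$$

Given $X^n$, the variable $\imath_n$ is a sum of independent bounded variables. Write $D_n$ and $V_n$ for its conditional mean and variance.

The $L^1$ Berry–Esseen theorem [18] states that a sum of independent centred variables $\zeta_i$ is within Wasserstein distance $\sum\mathbb E|\zeta_i|^3/\sum\mathbb E\zeta_i^2$ of the centred normal law with the same variance. Here this bound is $O(1)$.

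Moreover, $\mathbb E|\sqrt{V_n}-\sqrt{nV}|\le\sqrt{\mathrm{Var}(V_n)/(nV)}=O(1)$ if $V>0$, and $V_n=0$ if $V=0$. So, uniformly in $r$, the objective equals

$$\mathbb E\big(D_n-r(X^n)+\sqrt{nV}\xi\big)^++O(1),$$

with $\xi$ independent of $X^n$. By Jensen's inequality and monotonicity, this expectation is minimized when $D_n-r(X^n)$ is the constant $nI(S;X)-h$. ∎

## 6. Hardness: proof of Theorem 2

### 6.1 A symmetric game

We use two published results.

- For some $\gamma_0>0$, it is NP-hard to distinguish 3-colourable graphs from graphs in which every 3-colouring leaves at least a $\gamma_0$ fraction of the edges monochromatic [16].
- If a two-prover game has bounded answer sets and value bounded away from one, its $\ell$-fold parallel repetition has value $e^{-\Omega(\ell)}$ [17].

Given a graph, let $U$ be the set of $\ell$-tuples of edges. Draw $u\in U$ uniformly. Obtain $v$ by independently choosing a random endpoint of each of its edges.

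A label $\sigma\in\Sigma$ of $u$ properly colours each of its edges separately, so $|\Sigma|=6^\ell$. A label of $v$ is an element of $R=\{1,2,3\}^\ell$. The restriction map $\pi_{uv}:\Sigma\to R$ has fibres of equal size. A labeling $(\sigma(\cdot),\rho(\cdot))$ *satisfies* $(u,v)$ if $\pi_{uv}(\sigma(u))=\rho(v)$.

For every $\delta>0$ there is a constant $\ell$ for which the following cases are NP-hard to distinguish.

- **YES:** There is a random labeling that always satisfies every pair $(u,v)$, and in which each $\sigma(u)$ is uniform on $\Sigma$.
- **NO:** Every labeling satisfies a random pair $(u,v)$ with probability at most $\delta$.

For the YES case, take a proper colouring and permute the three colours independently in each of the $\ell$ coordinates. For the NO case, the game with $\ell=1$ has value at most $1-\gamma_0/2$, and parallel repetition applies.

### 6.2 The reduction

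Fix an integer $k\ge2$ and put $n=k|U|$. Let $X=(j,u,\sigma)$ be uniform on $[k]\times U\times\Sigma$.

Define a law $\mu$ on tuples $s=(v,u_1,\dots,u_k,z)$ as follows. Draw $v$ from its marginal. Draw $u_1,\dots,u_k$ independently from the law of $u$ given $v$. Independently, draw a uniform function $z:R\to[k]$.

Say that $x=(j,u,\sigma)$ *covers* $s$ if

$$u_j=u\quad\text{and}\quad z(\pi_{uv}(\sigma))=j.$$

Each $x$ covers a set of $\mu$-measure $1/n$, so we may define

$$P(s|x)=n\,\mu(s)\,\mathbf 1[x\text{ covers }s].$$

Each $s$ is covered by $\sum_j|\Sigma||z^{-1}(j)|/|R|=|\Sigma|$ of the $n|\Sigma|$ points $x$. Hence $P_S=\mu$. For constant $k$ and $\ell$, the instance has polynomial size.

We take $h=\ln n$. Since $L$ is nonincreasing and 1-Lipschitz, $h$ can be rounded up to a rational number at an arbitrarily small loss in the gap.

**The YES case.** Let $Y$ be the random labeling. Given $Y$, let $X$ be uniform on the $n$ points $(j,u,\sigma(u))$. Then $X$ is uniform overall, so this joint law defines a mechanism, and $H(X|Y)=\ln n$.

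Each $s$ is covered by exactly one of these $n$ points, namely the one with $j=z(\rho(v))$ and $u=u_j$. Thus $P(s|Y)=\mu(s)$, and $L(h)=0$.

### 6.3 An inequality for weighted Poisson sums

Fix $m$. Let $Z_0=K_m/m$ and $\Delta(w)=\mathbb E\varphi(Z_0+w)-\mathbb E\varphi(Z_0)$. Define

$$\gamma=m\Delta(1/m),\qquad\lambda=\mathbb E\int_0^1\frac{y\,dy}{K_m+y}\in(0,1),\qquad f(w)=w\big(\gamma+\lambda\ln(mw)\big),$$

with $f(0)=0$.

**Lemma 9.** Let $\tilde Z=\sum_iw_iN_i$ be a finite sum, with $w_i>0$ and independent $N_i\sim\mathrm{Poi}(\nu_i)$. Then

$$\mathbb E\varphi(\tilde Z)\ge\kappa(m)-\gamma+\sum_i\nu_if(w_i).$$

*Proof.* Put $\psi=\sum_i\nu_i(1-e^{-\tau w_i})$ and $\psi_0=m(1-e^{-\tau/m})$. The Laplace transforms of $\tilde Z$ and $Z_0$ are $e^{-\psi}$ and $e^{-\psi_0}$. By (1),

$$\Delta(w)=\int_0^\infty\big[-e^{-\psi_0}(1-e^{-\tau w})+w(1-e^{-\tau})\big]\frac{d\tau}{\tau^2}.$$

Use (1) again, together with $e^{-\psi}-e^{-\psi_0}\ge-e^{-\psi_0}(\psi-\psi_0)$. This gives

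$$\mathbb E\varphi(\tilde Z)-\kappa(m)\ge\sum_i\nu_i\Delta(w_i)-m\Delta(1/m).$$

Finally,

$$\Delta(w)/w=1+\mathbb E\int_0^1\ln(Z_0+yw)\,dy$$

is a convex function of $\ln w$. At $w=1/m$ its value is $\gamma$ and its slope is $\lambda$. Hence $\Delta\ge f$. ∎

### 6.4 The NO case

Choose the constants in the following order. They depend only on $m$ and $\varepsilon$.

1. Take $k\ge\max(2,6/\varepsilon)$.
2. Take $\alpha\in(0,1)$ so small that $c:=\gamma+\lambda\ln(m\alpha)$ satisfies $e^{c-1}\le\varepsilon/3$. This is possible because $\lambda>0$.
3. Take $\beta\ge1$ such that $\ln(W/k)\ge\gamma+\lambda\ln(mW)$ for all $W\ge\beta$. This is possible because $\lambda<1$.
4. Let $\Omega=\max_{[0,k\beta]}\varphi-\min_{[0,k\beta]}\varphi$, and take $\delta$ with $k^2(\beta/\alpha)^2\delta\,\Omega\le\varepsilon/3$.

We claim that in the NO case every distribution $q$ on $\mathcal X$, with induced law $q_S$ on secrets, satisfies

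$$D(q_S\|\mu)\ge\kappa(m)+\lambda\big(\ln(mn)-H(q)\big)-\varepsilon.\tag{5}$$

Averaging (5) over the posteriors of a mechanism with $H(X|Y)\le\ln(mn)$ gives $I(S;Y)\ge\kappa(m)-\varepsilon$. So (5) implies the theorem.

Put $w(x)=nq(x)$ and

$$Z(s)=\frac{q_S(s)}{\mu(s)}=\sum_{x\text{ covers }s}w(x).$$

With expectations taken under $\mu$, claim (5) is equivalent to

$$\mathbb E\varphi(Z)\ge\kappa(m)-\gamma+\frac1n\sum_xf(w(x))-\varepsilon.\tag{6}$$

Call a block $(j,u)$ *heavy* if $W_{j,u}:=\sum_\sigma w(j,u,\sigma)>\beta$. In the other blocks, call a point *light* if $w(x)<\alpha$, and *middle* otherwise. Split $Z$ accordingly:

$$Z=\sum_{(j,u)\text{ heavy}}Z_{j,u}+Z_{\rm light}+Z_{\rm mid}.$$

Since $\varphi(a+b)\ge\varphi(a)+\varphi(b)$ for $a,b\ge0$, we may bound these terms separately.

**Heavy blocks.** Write $W=W_{j,u}$. The variable $Z_{j,u}$ vanishes unless $u_j=u$, an event of probability $k/n$. On that event its conditional mean is $W/k$. By Jensen's inequality and the choice of $\beta$,

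$$\mathbb E\varphi(Z_{j,u})\ge\frac Wn\ln\frac Wk\ge\frac Wn\big(\gamma+\lambda\ln(mW)\big)\ge\frac1n\sum_\sigma f(w(j,u,\sigma)).\tag{7}$$

**Light points.** Let $p=\mathbb EZ_{\rm light}=\frac1n\sum_{x\text{ light}}w(x)$. Then

$$\mathbb E\varphi(Z_{\rm light})-\frac1n\sum_{x\text{ light}}f(w(x))\ge p\ln p-cp\ge-e^{c-1}\ge-\varepsilon/3.\tag{8}$$

**Middle points.** Let $\mathcal L_{j,u}$ be the set of $\sigma$ for which $(j,u,\sigma)$ is middle. It has at most $\beta/\alpha$ elements. Given $(v,u_1,\dots,u_k)$, say that indices $i\ne j$ *collide* if $\pi_{u_iv}(\mathcal L_{i,u_i})$ meets $\pi_{u_jv}(\mathcal L_{j,u_j})$.

Fix $i\ne j$ and consider the following random labeling. Each $u$ takes a uniform element of $\mathcal L_{i,u}$. Each $v$ draws $u'$ from the law of $u$ given $v$, and takes the projection of a uniform element of $\mathcal L_{j,u'}$. Empty lists give arbitrary labels.

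This labeling satisfies a random pair with probability at least $(\alpha/\beta)^2\Pr[i,j\text{ collide}]$, and this quantity must be at most $\delta$. So some pair of indices collides with probability at most $k^2(\beta/\alpha)^2\delta$.

Let $w_{j\rho}$ be the sum of $w(j,u_j,\sigma)$ over those $\sigma\in\mathcal L_{j,u_j}$ that project to $\rho$. Then

$$Z_{\rm mid}=\sum_{j,\rho}w_{j\rho}\mathbf 1[z(\rho)=j].$$

Define $Z'$ by replacing these indicators with independent Bernoulli$(1/k)$ variables. If there is no collision, each $\rho$ has positive weight for at most one $j$. In that case $Z_{\rm mid}$ and $Z'$ have the same law given $(v,u_1,\dots,u_k)$. Both variables always lie in $[0,k\beta]$. By the choice of $\delta$,

$$\mathbb E\varphi(Z_{\rm mid})\ge\mathbb E\varphi(Z')-\varepsilon/3.\tag{9}$$

Next we compare $Z'$ with $\tilde Z=\sum_{x\text{ middle}}w(x)N_x$, where the $N_x\sim\mathrm{Poi}(1/n)$ are independent. The two variables have the same mean.

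Write $d_\tau(w)=1-e^{-\tau w}$. Since $d_\tau(a+b)=d_\tau(a)+d_\tau(b)-d_\tau(a)d_\tau(b)$,

$$1-\frac{d_\tau(a+b)}k\ge\Big(1-\frac{d_\tau(a)}k\Big)\Big(1-\frac{d_\tau(b)}k\Big).$$

Therefore

$$\mathbb E[e^{-\tau Z'}\mid v,u_1,\dots,u_k]=\prod_{j,\rho}\Big(1-\frac{d_\tau(w_{j\rho})}k\Big)\ge\prod_j\prod_{\sigma\in\mathcal L_{j,u_j}}\Big(1-\frac{d_\tau(w(j,u_j,\sigma))}k\Big).$$

Apply $1-y\ge e^{-y-y^2}$, valid for $0\le y\le1/2$, and then Jensen's inequality. Each $u_j$ is uniform on $U$, so

$$\mathbb Ee^{-\tau Z'}\ge e^{-\psi(\tau)-\chi(\tau)}\ge\mathbb Ee^{-\tau\tilde Z}-\chi(\tau),$$

where

$$\psi(\tau)=\frac1n\sum_{x\text{ middle}}d_\tau(w(x)),\qquad\chi(\tau)=\frac1{kn}\sum_{x\text{ middle}}d_\tau(w(x))^2.$$

From $d_\tau(w)\le\min(\tau w,1)$ we get $\int_0^\infty d_\tau(w)^2\tau^{-2}d\tau\le2w$. Since $\sum_xw(x)=n$, it follows that $\int_0^\infty\chi(\tau)\tau^{-2}d\tau\le2/k\le\varepsilon/3$.

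By (1), $\mathbb E\varphi(Z')\ge\mathbb E\varphi(\tilde Z)-\varepsilon/3$. Together with (9) and Lemma 9, this gives

$$\mathbb E\varphi(Z_{\rm mid})\ge\kappa(m)-\gamma+\frac1n\sum_{x\text{ middle}}f(w(x))-\frac{2\varepsilon}3.\tag{10}$$

Adding (7) over the heavy blocks to (8) and (10) proves (6), and with it Theorem 2. ∎

## 7. Several tasks

**Proof of Theorem 5.** Use the game of Section 6.1. Let $X=(u,v,\sigma)$, with $\sigma$ uniform and independent of $(u,v)$, and let $\rho=\pi_{uv}(\sigma)$. Set

$$S=(u,v),\quad T_1=(u,\sigma),\quad T_2=(v,\rho),\quad h_1=H(u),\quad h_2=H(v).$$

In the YES case, let $Y$ be the random labeling, drawn independently of $(u,v)$, and let $\sigma$ be the label it gives to $u$. Then $X$ has the correct law, $I(S;Y)=0$, and $H(T_i|Y)=h_i$.

In the NO case, take any mechanism. For each output $y$, let $P_y$ be the conditional law of $(u,v,\sigma,\rho)$, and put

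$$Q_y(u,v,\sigma,\rho)=P(u,v)\,P(\sigma|u,y)\,P(\rho|v,y).$$

Conditionals on null events are chosen arbitrarily. The law $Q_y$ comes from a random labeling independent of $(u,v)$. So the event $\pi_{uv}(\sigma)=\rho$ has probability at most $\delta$ under $Q_y$, while it has probability one under $P_y$. Hence $D(P_y\|Q_y)\ge\ln(1/\delta)$. Averaging over $y$ gives

$$\ln(1/\delta)\le I(S;Y)+H(\sigma|u,Y)+H(\rho|v,Y)-H(\sigma,\rho|S,Y).$$

Now $H(\sigma|u,Y)=H(T_1|Y)-h_1+I(u;Y)$ and $I(u;Y)\le I(S;Y)$. The same relations hold for $v$, $\rho$ and $T_2$. Therefore

$$\ln(1/\delta)\le3I(S;Y)+\big(H(T_1|Y)-h_1\big)+\big(H(T_2|Y)-h_2\big).\tag{11}$$

Choose $\ln(1/\delta)>5C+2$, which leaves room to round $h_1$ and $h_2$ up to integers. ∎

Inequality (11) also rules out a constant approximation for a single *noisy* task: take $T=(J,T_J)$ with $J$ an independent fair coin. So the assumption $T=g(X)$ cannot be dropped from Theorem 1 unless P = NP.

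In the model of Liu and Wang, $X_1,\dots,X_N$ are independent, $S=(S_1,\dots,S_N)$ with $S_i=f_i(X_i)$, and each task is a subvector $X_J$. A mechanism is *parallel* if it processes the components independently. They conjecture [2, Conclusions] that parallel mechanisms attain the least released rate $I(X;Y)$ among feasible mechanisms of minimum leakage. This follows from a stronger statement.

**Proposition 10.** In this model, for every mechanism $Y$ there is a parallel mechanism $Y'$ with

$$I(X;Y')=I(X;Y),\qquad I(S;Y')=I(S;Y),\qquad I(X_J;Y')\ge I(X_J;Y)\ \text{ for all }J.$$

*Proof.* Put

$$a_i=H(S_i)-H(S_i|Y,S_{<i}),\qquad b_i=H(X_i|S_i)-H(X_i|Y,S,X_{<i}).$$

Then $0\le a_i\le H(S_i)$ and $0\le b_i\le H(X_i|S_i)$. Independence and the chain rule give $\sum_ia_i=I(S;Y)$ and $\sum_ib_i=I(X;Y|S)$. Applying the chain rule within $J$, and using that conditioning reduces entropy,

$$I(X_J;Y)=I(S_J;Y)+I(X_J;Y|S_J)\le\sum_{i\in J}(a_i+b_i).$$

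The functional representation lemma [20] gives a variable $Z_i$, independent of $S_i$, with $H(X_i|S_i,Z_i)=0$. Generate each $Z_i$ from $X_i$ separately.

Let $Y_i'$ reveal $S_i$ with probability $a_i/H(S_i)$ and, independently, reveal $Z_i$ with probability $b_i/H(X_i|S_i)$, where $0/0=0$. Then $I(S_i;Y'_i)=a_i$ and $I(X_i;Y'_i)=a_i+b_i$. Summing over the independent components proves all three claims. ∎

## 8. What remains open

Bruno and Vaccaro also ask whether the information bottleneck is NP-hard to approximate within an additive constant. Our arguments do not settle that question.
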